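\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\JB}[1]{\langle #1\rangle}
\newcommand{\G}{\mathcal{G}}
\newcommand{\St}{\mathcal{S}_t}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\bg}{\underline{\varrho}}
\newcommand{\rin}{\rho_{\rm in}}
\newcommand{\lin}{\lambda_{\rm in}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title[Couette flow for the Stokes-transport equation]
{A short proof of the asymptotic stability of the Couette flow for the
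Stokes-transport equation in a finite channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sinambela, Zhao and Zi proved that the Couette flow with a nearly constant
stratified density is asymptotically stable for the two-dimensional
Stokes-transport equation in a channel, under Gevrey-3 perturbations supported
away from the walls. We give a short, self-contained proof of their theorem,
with the same rates $\JB{t}^{-3}$ and $\JB{t}^{-4}$ for the two components of
the velocity. It uses no resonant multipliers and no Littlewood--Paley
decomposition. The echoes are controlled by integrating the equation in time at
each fixed frequency, against an explicit weight borrowed from Landau damping.
The highest-order energy is allowed to grow. The argument works for arbitrary
positive Gevrey radii, with an arbitrarily small loss of radius.
\end{abstract}
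\maketitle

\section{Introduction}

Let $\T=\R/2\pi\Z$ and $\Omega=\T\times[0,1]$. A viscous fluid without inertia,
with density $\varrho$, velocity $u$ and pressure $P$, placed between a fixed
wall and a sliding wall, obeys the Stokes-transport equation
\begin{equation}\label{ST}
\begin{cases}
\partial_t\varrho+u\cdot\nabla\varrho=0,\\
-\Delta u+\nabla P=-\varrho e_2,\qquad \nabla\cdot u=0,\\
u|_{y=0}=(0,0),\qquad u|_{y=1}=(1,0).
\end{cases}
\end{equation}
Every profile $\bg(y)$, together with the Couette flow $(y,0)$ and the
hydrostatic pressure, is a steady state. Write $\varrho=\bg+\rho$ and
$u=(y,0)+U$. Averaging the Stokes system in $x$ shows that $U$ has zero
horizontal mean. Hence $U=\nabla^\perp\psi=(-\partial_y\psi,\partial_x\psi)$,
and \eqref{ST} is equivalent to
\begin{equation}\label{pert}
\begin{cases}
\partial_t\rho+y\partial_x\rho+\nabla^\perp\psi\cdot\nabla(\rho+\bg)=0,
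\qquad \rho|_{t=0}=\rin,\\
\Delta^2\psi=\partial_x\rho,\qquad \psi=\partial_y\psi=0\ \text{ at } y=0,1.
\end{cases}
\end{equation}

\subsection{Main Result}
Functions supported away from the walls are extended by zero to $\T\times\R$
and measured in the Gevrey-3 norm
\[
\|f\|_{\G^\lambda}^2=\sum_{k\in\Z}\int_\R
e^{2\lambda(|k|+|\eta|)^{1/3}}|\wh f(k,\eta)|^2\,d\eta .
\]

\begin{theorem}\label{main}
Let $\kappa\in(0,\frac1{10}]$ and $\lambda_b\ge\lin>\lambda_\infty>0$. There
are $\delta_0,\epsilon_0\in(0,\frac12]$, depending only on
$\kappa,\lin,\lambda_\infty$, with the following property. Suppose that
$0<\delta\le\delta_0$, $0<\epsilon\le\epsilon_0$ and
\begin{align*}
&\supp\bg'\subset[3\kappa,1-3\kappa], &&\|\bg'\|_{\G^{\lambda_b}}\le\delta,\\
&\supp\rin\subset\T\times[2\kappa,1-2\kappa], &&\|\rin\|_{\G^{\lin}}\le\epsilon.
\end{align*}
Then \eqref{pert} has a unique solution $\rho\in C^1([0,\infty)\times\Omega)$,
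and the following statements hold for all $t\ge0$.
\begin{enumerate}
\item \textup{(Compact support)}
$\supp\rho(t)\subset\T\times[1.5\kappa,1-1.5\kappa]$.
\item \textup{(Scattering)} For a function $\rho_\infty\in\G^{\lambda_\infty}$,
independent of $t$ and supported in the same strip,
\begin{equation}\label{scattering}
\|\rho(t,x+ty,y)-\rho_\infty(x,y)\|_{\G^{\lambda_\infty}}
\lesssim\frac{\epsilon^2+\delta\epsilon}{\JB t^3}.
\end{equation}
\item \textup{(Damping)} The velocity $U=(U^1,U^2)$ satisfies
\begin{equation}\label{damping}
\|U^1(t)\|_{L^2(\Omega)}+\JB t\|U^2(t)\|_{L^2(\Omega)}
\lesssim\frac{\epsilon}{\JB t^3}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main theorem of Sinambela, Zhao and Zi
\cite[Theorem 1.1]{SZZ}. They obtain these conclusions for certain large radii
$\lambda_b>\lin>\lambda_\infty$ and for $\rin$ of mean zero. Here the radii are
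arbitrary and the mean is unrestricted.
\end{remark}

\begin{remark}
The proof in \cite{SZZ}, the only earlier one we know of, follows the method of
Bedrossian and Masmoudi \cite{BM}. It uses two weights built by Masmoudi,
Said-Houari and Zhao \cite{MSZ} by recursion over resonant time intervals, and
it imports their growth, comparison and commutator lemmas. The nonlinearity is
split by a paraproduct, and the reaction term is then split into four resonant
and nonresonant configurations, each with subcases. In the proof below, one
inequality with two cases (Lemma \ref{echo}) replaces this resonance analysis.
No result of \cite{SZZ}, \cite{MSZ} or any other cited paper is used.
\end{remark}

\begin{remark}
Several of our ingredients are borrowed. Pairing an energy estimate with a
time-integrated equation is the standard strategy for Landau damping
\cite{MV,BMM,GNR,IPWW}. The closest work is that of Ionescu, Pausader, Wang and
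Widmayer \cite{IPWW}: up to the choice of two exponents, our weight $A$ is the
one they introduced to reach the Gevrey-3 endpoint for the Vlasov--Poisson
system. The commutator estimate with a shrinking radius is classical
\cite{LO,BM}. Taking the norm in time before the norm in frequency is an idea
of Chemin and Lerner \cite{CL}. Localizing the stream function by a Gevrey
cutoff follows \cite{IJ,SZZ}, and the kernel bound \eqref{kernel} is the one
found in \cite{SZZ}, for which we give a shorter derivation. What we add is the
norm $Z$ in \eqref{ZE}, which takes the place of the kinetic density, and the
observation that it closes against an energy growing like $t^{5/2}$.
\end{remark}

\begin{remark}
Without shear, stability comes from stable stratification rather than mixing;
see \cite{DGL}. The three-dimensional Couette flow is treated in \cite{SZZ3}.
Echo chains at Gevrey-3 regularity are constructed in \cite{Zil} for a
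linearized Boussinesq system. For the Euler equation, \cite{HIZ} recently
weakened compact support to a quantitative flatness at the walls. We do not
address that question.
\end{remark}

\subsection{Notations}
The Fourier transform on $\T\times\R$ is normalized to be unitary. Frequencies
in $\Z\times\R$ are always written
\[
p=(k,\eta),\qquad q=(l,\xi),\qquad r=p-q,\qquad
q\wedge r=l(\eta-\xi)-\xi(k-l),
\]
and $\int dp$ means $\sum_k\int d\eta$. We put $|p|=|k|+|\eta|$. For scalars
and frequencies alike, $\JB{\cdot}=1+|\cdot|$, so that
$\JB{q+r}\le\JB q\JB r$. A norm without subscript is the $L^2$ norm. Implicit
constants, and the small constants $c,c_1>0$, depend only on
$\kappa,\lin,\lambda_\infty$ and on any indicated parameter. The profile $\bg$
is extended to $\R$ by its boundary values, and $\bg'$ is regarded as a
function on $\T\times\R$.

\subsection{Plan of the paper}
Section \ref{sec-ideas} explains the mechanism and defines the multipliers.
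Section \ref{sec-main} states two a priori estimates and deduces Theorem
\ref{main} from them. Sections \ref{sec-mult} and \ref{sec-stokes} give the
bounds on the multipliers and on the stream function, and Section \ref{sec-nl}
proves the two estimates. Appendix \ref{app} treats the Green's function.

\section{Ideas of the proof}\label{sec-ideas}

Set $\theta(t,z,y)=\rho(t,z+ty,y)$ and $\phi(t,z,y)=\psi(t,z+ty,y)$. The shear
preserves area, so the transport equation in \eqref{pert} becomes
\begin{equation}\label{sheared}
\partial_t\theta+\nabla^\perp\phi\cdot\nabla(\theta+\bg)=0,
\qquad\text{and}\qquad
\wh\theta(t,l,\xi)=\wh\rho(t,l,\xi-lt).
\end{equation}
The effect of mixing is measured by
\begin{equation}\label{def-b}
b(t,q)=\frac{|l|}{|l|+|\xi-lt|}=\frac1{\JB{t-\xi/l}}\quad(l\ne0),
\qquad b(t,q)=0\quad(l=0).
\end{equation}
Without walls we would have $|\wh\phi|\approx|l|^{-3}b^4|\wh\theta|$. Thus each
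mode of $\phi$ eventually decays like $t^{-4}$, but it first peaks at its
critical time $\xi/l$.

\subsection{Nonlinear interactions and growth mechanism}
This subsection is only motivation. Near its critical time, a high mode
$(l,\xi)$ of $\phi$ interacts with the low modes of $\theta$ and forces the
modes $(k,\eta)$ with $k\ne l$ and $\eta\approx\xi$. The amplification is of
order $\epsilon L$, where $L=|\xi|/|l|^3$. The forced mode can produce a
further echo only near its own critical time, which is at least about
$|\xi|/l^2$ later. A weight that decreases by a factor $L$ during this delay
therefore pays for the echo.

A uniformly bounded energy has to pay at the moment of the transfer, which is
why the weights in \cite{BM,MSZ,SZZ} have a fine structure at every critical
time. We use instead a norm that sees a mode fully only near its critical time,
and we estimate it from the integral form of the equation, so that it need not
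be monotone in time. The integral form loses one derivative when $\phi$ has low
frequency. But then $\phi$ decays like $t^{-4}$, and an energy bound of size
$t^{5/2}$ for this extra derivative is enough.

\subsection{Stokes equation}
Fix a smooth real function $\chi$ such that
\begin{equation}\label{chi}
\begin{gathered}
\supp\chi\subset[\tfrac\kappa2,1-\tfrac\kappa2],\qquad
\chi=1\text{ on }[\kappa,1-\kappa],\qquad \chi(1-y)=\chi(y),\\
\|\chi^{(m)}\|_{L^\infty}\le M^{m+1}(m!)^2\quad\text{for all }m\ge0,
\end{gathered}
\end{equation}
where $M=M(\kappa)$. One may mollify an indicator function with a rescaling of
the standard bump $e^{-1/(1-y^2)}$. Given $t\ge0$ and any
$f\in L^2(\T\times\R)$, define
\begin{equation}\label{def-S}
\St f(z,y)=\chi(y)\psi(z+ty,y),\quad\text{where}\quad
\begin{cases}
\Delta^2\psi=\partial_x[\chi(y)f(x-ty,y)]&\text{in }\Omega,\\
\psi=\partial_y\psi=0&\text{at }y=0,1.
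\end{cases}
\end{equation}
We will solve, on all of $\T\times\R$, the equation
\begin{equation}\label{cut}
\partial_t\theta+\nabla^\perp\varphi\cdot\nabla(\theta+\bg)=0,\qquad
\varphi=\St\theta,\qquad\theta(0)=\rin .
\end{equation}
It agrees with \eqref{sheared} when $\theta$ is supported in
$\T\times(\kappa,1-\kappa)$, and we check this only at the very end.

\subsection{Key Fourier multipliers}
Let $\mu=(\lin-\lambda_\infty)/4$. For $t\ge0$ and $m\ge1$ put
\begin{equation}\label{def-Phi}
\Phi(t,m)=(\lambda_\infty+\mu)m^{1/3}+\frac{\mu\,m^{1/3}}{1+t}
+\frac{\mu\,m^{2/3}}{(t+m^{2/3})^{1/2}},
\end{equation}
and define
\[
A(t,p)=e^{\Phi(t,\JB p)},\qquad B(t,p)=\JB pA(t,p),\qquad
w(t,p)=b(t,p)+\frac1{\JB p}.
\]
The second term of $\Phi$ pays for transport and the third for the echoes. Note
that $w\le2$ and that $A$ decreases in $t$. Since
$(\lambda_\infty+\mu)m^{1/3}\le\Phi\le(\lin-\mu)m^{1/3}$, for every $N\ge0$ we
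have
\begin{equation}\label{A-size}
\JB p^Ne^{\lambda_\infty|p|^{1/3}}+\JB p^NA(t,p)^{2/3}
\lesssim_N A(t,p)\lesssim_N\JB p^{-N}e^{\lin|p|^{1/3}}.
\end{equation}

\section{Main Energy Estimates}\label{sec-main}

To make every quantity finite from the start, we work with the Friedrichs
approximation of \eqref{cut}. Let $\Pn$ be the projection on the frequencies
$|p|\le n$, and consider
\begin{equation}\label{approx}
\partial_t\theta+\Pn\big[\nabla^\perp\varphi\cdot\nabla(\theta+\bg)\big]=0,
\qquad\varphi=\St\theta,\qquad\theta(0)=\Pn\rin .
\end{equation}
The operator $\St:L^2\to H^1$ is bounded, see \eqref{S-bound} below, and it is
strongly continuous in $t$ because the shears are. So \eqref{approx} is a
locally Lipschitz ODE for real functions in $\Pn L^2$. Its solution is global,
since
$\frac{d}{dt}\|\theta\|^2=-2\int\theta\,\bg'\partial_z\varphi
\lesssim\JB t\|\theta\|^2$.
For $|p|\le n$ it satisfies
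\begin{equation}\label{fourier}
\partial_t\wh\theta(t,p)=\frac1{2\pi}\int\wh\varphi(t,q)
\Big[(q\wedge r)\,\wh\theta(t,r)-il\,\wh{\bg'}(r)\Big]dq .
\end{equation}

\subsection{Bootstrap argument}
For a solution of \eqref{approx} and $T\ge0$, define
\begin{equation}\label{ZE}
F(p)=\sup_{0\le t\le T}w(t,p)A(t,p)|\wh\theta(t,p)|,\qquad
Z=Z(T)=\|F\|,\qquad E(t)=\|B\wh\theta(t)\|.
\end{equation}
The right side of \eqref{fourier} is bounded in $p$, locally uniformly in $t$.
Hence $Z(T)$ is finite and continuous in $T$, by dominated convergence. By
\eqref{A-size}, $Z(0)+E(0)\lesssim\epsilon$.

The next two estimates are proved in Section \ref{sec-nl}. They hold for
$\epsilon,\delta\le1$, with constants independent of $n$ and $T$.

\begin{prop}[Energy]\label{prop-E}
There is a constant $Z_0\in(0,1]$ such that, if $Z(T)\le Z_0$, then
\[
E(t)\lesssim(\epsilon+Z)\JB t^{5/2}\qquad\text{for }0\le t\le T.
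\]
\end{prop}

\begin{prop}[$Z$-norm]\label{prop-Z}
For every $T\ge0$,
\[
Z\lesssim\epsilon+(Z+\delta)Z+Z\int_0^T\frac{E(t)}{\JB t^4}\,dt .
\]
\end{prop}

Since $\JB t^{-3/2}$ is integrable, there is a constant $C_*$ such that
$Z(0)\le C_*\epsilon$ and
\[
Z\le C_*\epsilon+C_*(Z+\delta)Z\qquad\text{whenever }Z\le Z_0 .
\]
Choose $\epsilon_0,\delta_0$ with $4C_*\epsilon_0\le Z_0$ and
$C_*(4C_*\epsilon_0+\delta_0)\le\frac12$. Then $Z(T)\le4C_*\epsilon$ implies
$Z(T)\le2C_*\epsilon$. By continuity,
\begin{equation}\label{Z-final}
Z(T)\le2C_*\epsilon\qquad\text{for all $T$ and $n$.}
\end{equation}

\subsection{Conclusion of proof}
We use here the estimates for $\St$ from Section \ref{sec-stokes}. Since
$w\ge\JB p^{-1}$, the bounds \eqref{Z-final}, \eqref{A-size} and
\eqref{phi-low} give, for all $t$ and $n$,
\begin{equation}\label{unif}
\big\|\JB p^4e^{\lambda_\infty|p|^{1/3}}\wh\theta(t)\big\|\lesssim\epsilon,
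\qquad
\big\|\JB qe^{\lambda_\infty|q|^{1/3}}\wh\varphi(t)\big\|_{L^1}
\lesssim\frac\epsilon{\JB t^4}.
\end{equation}
By Young's inequality and $|p|^{1/3}\le|q|^{1/3}+|r|^{1/3}$, these imply
\begin{equation}\label{N-decay}
\|\nabla^\perp\varphi\cdot\nabla(\theta+\bg)\|_{\G^{\lambda_\infty}}
\lesssim\frac{\epsilon(\epsilon+\delta)}{\JB t^4}.
\end{equation}

\emph{Passage to the limit.}
Write $\theta_n,\varphi_n$ for the solution of \eqref{approx}. By
\eqref{N-decay}, removing $\Pn$ from the equation makes an error $O(1/n)$ in
$L^2$. So for $n'\ge n$ the difference $f=\theta_n-\theta_{n'}$ satisfies
\[
\partial_tf+\nabla^\perp\varphi_n\cdot\nabla f
=-\nabla^\perp\St f\cdot\nabla(\theta_{n'}+\bg)+O_{L^2}(1/n),
\qquad\|f(0)\|\lesssim1/n .
\]
By \eqref{S-bound} and \eqref{unif}, the first term on the right has norm
$\lesssim\JB t\|f\|$. Gronwall's inequality shows that $\theta_n$ converges in
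$C([0,T];L^2)$ for each $T$, and then, by \eqref{unif}, in $C([0,T];H^m)$ for
each $m$. By \eqref{S-bound} the limit $\theta$ solves \eqref{cut} and belongs
to $C^1([0,\infty);H^m)$. It inherits \eqref{unif} by Fatou's lemma, and hence
also \eqref{N-decay}.

\emph{Compact support.}
The function $\theta+\bg$ is constant along the trajectories of
$\nabla^\perp\varphi$. By \eqref{unif} these have total length $O(\epsilon)$,
which is less than $\kappa/2$ after decreasing $\epsilon_0$. A trajectory that
is at height $y<1.5\kappa$ at time $t$ therefore started at a height
$y_0<2\kappa$. There $\rin=0$, and $\bg(y_0)=\bg(y)$. Hence
$\theta(t,\cdot,y)=0$, and the same holds for $y>1-1.5\kappa$. In particular
$\chi=1$ near the supports of $\theta$ and $\bg'$. So
$\rho(t,x,y)=\theta(t,x-ty,y)$ solves \eqref{pert} and satisfies (1).

\emph{Scattering and damping.}
Put $\rho_\infty=\rin+\int_0^\infty\partial_t\theta\,dt$. Integrating
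\eqref{N-decay} over $[t,\infty)$ gives \eqref{scattering}, and the support of
$\rho_\infty$ lies in the strip of (1). The bound \eqref{damping} follows from
\eqref{global} with $f=\theta(t)$, the inequality $b\le\JB q/\JB t$ in
\eqref{b-prop}, and \eqref{unif}.

\emph{Uniqueness.}
Let $(\varrho,u)$ and $(\tilde\varrho,\tilde u)$ be two solutions of \eqref{ST}
with $C^1$ densities and the same data. The energy identity for the Stokes
system and Poincar\'e's inequality give
$\|u-\tilde u\|\lesssim\|\varrho-\tilde\varrho\|$ in $L^2(\Omega)$. Thus
$\frac d{dt}\|\varrho-\tilde\varrho\|^2\lesssim
\|\nabla\varrho\|_{L^\infty}\|\varrho-\tilde\varrho\|^2$, and the two solutions
coincide. This proves Theorem \ref{main}.\qed

\section{Properties of multipliers}\label{sec-mult}

For $l\ne0$ we have $\JB t\le\JB{t-\xi/l}\JB{\xi/l}$ and
$\JB q\le2|l|\JB{\xi/l}\le2|l|\JB t\JB{t-\xi/l}$. Together with \eqref{def-b}
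this gives
\begin{equation}\label{b-prop}
b(t,q)\le\frac{\JB q}{\JB t},\qquad
\JB q\,b(t,q)\le2|l|\JB t,\qquad
\int_0^\infty b(t,q)^2\,dt\le2 .
\end{equation}

\begin{lemma}\label{lem-A}
Let $p=q+r$ with $|r|\le|q|$. Then, at each fixed time,
\begin{align}
A(p)&\le A(q)A(r)^{2/3},\label{product}\\
|B(p)-B(q)|&\lesssim|r|\JB q^{1/3}A(q)A(r)^{2/3}.\label{commutator}
\end{align}
In particular $A(q+r)\le A(q)A(r)$ and $B(q+r)\le B(q)B(r)$ for all $q,r$.
\end{lemma}

\begin{proof}
We have $0\le m\,\partial_m\Phi\le\frac23\Phi$, because this holds for each
term in \eqref{def-Phi}. So $\Phi$ increases in $m$, the quotient $\Phi/m$
decreases, and $\partial_m\Phi(m)\le\frac23\Phi(\JB r)/\JB r$ for
$m\ge\JB q\ge\JB r$. Integrating from $\JB q$, we find
\[
e^{\Phi(m)}\le A(q)A(r)^{2/3}\qquad\text{for }1\le m\le\JB q+\JB r .
\]
The choice $m=\JB p$ gives \eqref{product}. In the same range of $m$,
\[
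0\le\partial_m(me^{\Phi})\le(1+\Phi)e^\Phi\lesssim\JB q^{1/3}A(q)A(r)^{2/3},
\]
and \eqref{commutator} follows from $|\JB p-\JB q|\le|r|$.
\end{proof}

The next lemma contains the whole analysis of the echoes.

\begin{lemma}[Echo estimate]\label{echo}
For all $t\ge0$ and all $p=(k,\eta)$, $q=(l,\xi)$ with $l\ne0$,
\[
w(t,p)\,\frac{|q\wedge r|}{|l|^3}
\int_0^t\frac{A(t,q)}{A(s,q)}\,b(s,q)^2\,ds\lesssim\JB r^3 .
\]
\end{lemma}

\begin{proof}
Call the integral $I$ and put $L=|\xi|/|l|^3$. We have $I\le2$, $w\le2$ and
$|q\wedge r|/|l|^3\le|r|(1+L\mathbf 1_{k\ne l})$. So it suffices to prove that
\begin{equation}\label{echo-goal}
w(t,p)\,I\lesssim\JB r^2/L\qquad\text{when $k\ne l$ and $L\ge1$.}
\end{equation}
Let $\tau=\xi/l$ and $D=|\xi|/l^2$, so that $L\le D\le|\tau|$. The times $s$
with $|s-\tau|\ge D/4$ contribute at most $8/D\le8/L$ to $I$. We may therefore
assume that $[0,t]$ contains a time with $|s-\tau|<D/4$. Then $\tau>0$ and
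$t>\tau-D/4$.

\smallskip
\textbf{Case 1: $t\ge\tau+D/2$.} Here the weight has had time to decrease.
Since $L\ge1$, we have $|\xi|\le\JB q\le3|\xi|$ and $|\xi|^{2/3}\le\tau$.
Hence, for $0\le s\le2\tau$,
\[
-\partial_s\Phi(s,\JB q)\ge\frac\mu2\,
\frac{\JB q^{2/3}}{(s+\JB q^{2/3})^{3/2}}
\gtrsim\frac{|\xi|^{2/3}}{\tau^{3/2}}=\frac{L^{1/6}}D .
\]
Integrate over $[\tau+D/4,\tau+D/2]$. As $A$ decreases in time, we obtain
\[
\frac{A(t,q)}{A(s,q)}\le e^{-cL^{1/6}}\lesssim\frac1L
\qquad\text{for all }s\le\tau+D/4 .
\]
Thus $I\lesssim1/L$, and \eqref{echo-goal} holds.

\smallskip
\textbf{Case 2: $\tau-D/4<t<\tau+D/2$.} Here $p$ is far from its critical
time. Indeed $t\ge3\tau/4$ and $|\xi-lt|\le|l|D/2=\tau/2$. Since $k\ne l$, it
follows that $|\xi-kt|\ge t-|\xi-lt|\ge\tau/4$, and so
$\JB{\eta-kt}\ge\tau/(4\JB r)$. Also $|k|\le|l|\JB r$. Therefore
\[
w(t,p)\le\frac{|k|}{\JB{\eta-kt}}+\frac{\JB r}{\JB q}
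\le\frac{4|l|\JB r^2}{\tau}+\frac{\JB r}{D}\le\frac{5\JB r^2}{D}
\le\frac{5\JB r^2}{L},
\]
which gives \eqref{echo-goal}.
\end{proof}

\section{Stokes Estimate}\label{sec-stokes}

\begin{lemma}\label{lem-stokes}
Let $t\ge0$ and $f\in L^2(\T\times\R)$. Then $\wh{\St f}(0,\xi)=0$, and for
$l\ne0$,
\begin{equation}\label{kernel}
|\wh{\St f}(q)|\lesssim\frac{b(t,q)^4}{|l|^3}
\int_\R e^{-c|\xi-\zeta|^{1/2}}|\wh f(l,\zeta)|\,d\zeta .
\end{equation}
If $\chi f=f$, the function $\psi$ in \eqref{def-S} also satisfies
\begin{equation}\label{global}
\|\partial_y\psi\|_{L^2(\Omega)}\lesssim\|b(t,\cdot)^3\wh f\|,\qquad
\|\partial_x\psi\|_{L^2(\Omega)}\lesssim\|b(t,\cdot)^4\wh f\| .
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app}. From \eqref{kernel}, \eqref{b-prop} and
Young's inequality we get
\begin{equation}\label{S-bound}
\|\St f\|_{H^{m+1}}\lesssim_m\JB t\|f\|_{H^m}\qquad(m\ge0).
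\end{equation}
We now return to a solution of \eqref{approx}, with $F$ and $Z$ as in
\eqref{ZE}.

\begin{prop}\label{prop-phi}
There is a function $G(q)\ge0$, independent of $t$ and with $\|G\|\lesssim Z$,
such that for $0\le t\le T$ and $l\ne0$,
\begin{equation}\label{phi-point}
A(t,q)|\wh\varphi(t,q)|\le|l|^{-3}\,b(t,q)^3\,G(q).
\end{equation}
Moreover, for $0\le t\le T$,
\begin{gather}
\big\|\JB q^3\big(A^{2/3}+e^{\lambda_\infty|q|^{1/3}}\big)
\wh\varphi(t)\big\|_{L^1}\lesssim Z\JB t^{-4},\label{phi-low}\\
\int_0^t\|\JB q^2A\wh\varphi(s)\|\,ds\lesssim Z\JB t^{5/2}.\label{phi-high}
\end{gather}
\end{prop}

\begin{proof}
When $\xi$ is replaced by $\zeta$, the weight $w(t,l,\xi)$ changes by a factor
at most $\JB{\xi-\zeta}$. By Lemma \ref{lem-A}, $A(t,l,\xi)$ changes by a
factor at most $e^{\lin\JB{\xi-\zeta}^{1/3}}$. Both factors are absorbed by the
kernel in \eqref{kernel}, so for a suitable constant $C$,
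\[
wA|\wh\varphi|\le\frac{b^4}{|l|^3}\,G,\qquad\text{where}\quad
G(l,\xi)=C\int_\R e^{-\frac c2|\xi-\zeta|^{1/2}}F(l,\zeta)\,d\zeta .
\]
Young's inequality gives $\|G\|\lesssim Z$, and $w\ge b$ gives
\eqref{phi-point}. Using instead $w\ge\JB q^{-1}$ and \eqref{b-prop}, we get
$A|\wh\varphi|\le\JB q^5\JB t^{-4}G$. This implies \eqref{phi-low} by
\eqref{A-size} and the Cauchy--Schwarz inequality.

Finally, \eqref{phi-point} and \eqref{b-prop} give
$\JB q^2A|\wh\varphi(s)|\le4\JB s^2\,b(s,q)G(q)$. Because $G$ does not depend
on time,
\[
\int_0^t\|b(s,\cdot)G\|\,ds\le t^{1/2}
\Big(\int G(q)^2\int_0^tb(s,q)^2\,ds\,dq\Big)^{1/2}\lesssim t^{1/2}Z,
\]
and \eqref{phi-high} follows.
\end{proof}

\section{Estimate of Nonlinear interactions}\label{sec-nl}

In both proofs we divide the integral in \eqref{fourier} into three parts. The
\emph{transport} part is the term with $\wh\theta(r)$ on the region $|q|<|r|$.
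The \emph{reaction} part is the same term on the region $|r|\le|q|$. The
\emph{linear} part is the term with $\wh{\bg'}(r)$. Only $l\ne0$ contributes.

In the last two parts, the factor at frequency $r$ is controlled by
\[
H(r)=\JB r^{-2}F(r)+B(0,r)|\wh{\bg'}(r)| .
\]
Indeed, by \eqref{A-size}, $w\ge\JB r^{-1}$, $\lambda_b\ge\lin$ and the
Cauchy--Schwarz inequality, for $0\le t\le T$,
\begin{equation}\label{H}
\JB r^3A(t,r)^{2/3}|\wh\theta(t,r)|+B(t,r)|\wh{\bg'}(r)|\lesssim H(r),
\qquad\|H\|_{L^1}\lesssim Z+\delta .
\end{equation}

\subsection{Proof of Proposition \ref{prop-E}}
Let $B\theta$ denote the real function with Fourier transform $B\wh\theta$.
Since $\nabla^\perp\varphi$ is divergence free,
$\int B\theta\,\nabla^\perp\varphi\cdot\nabla B\theta=0$. We subtract this
identity from the time derivative of $\frac12E^2$ given by \eqref{fourier}. As
$-\partial_t\Phi\ge\mu\JB t^{-2}m^{1/3}$, we obtain
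\begin{multline*}
\frac12\frac d{dt}E^2+\frac\mu{\JB t^2}\big\|\JB p^{1/6}B\wh\theta\big\|^2\\
\le\iint B(p)|\wh\theta(p)|\,|q||\wh\varphi(q)|
\Big[|B(p)-B(r)|\,|r||\wh\theta(r)|+B(p)|\wh{\bg'}(r)|\Big]dq\,dp .
\end{multline*}

\emph{Transport.} For $|q|<|r|$, we apply \eqref{commutator} with $q$ and $r$
exchanged, and use $\JB r\le\JB p\JB q$:
\[
|q||r|\,|B(p)-B(r)|\lesssim
\JB q^3A(q)^{2/3}\,\JB p^{1/6}\JB r^{1/6}B(r).
\]
By Young's inequality and \eqref{phi-low}, this part is
$\lesssim Z\JB t^{-4}\|\JB p^{1/6}B\wh\theta\|^2$. It is absorbed by the left
side if $Z\le Z_0$ and $Z_0$ is small enough.

\emph{Reaction and linear parts.} For $|r|\le|q|$ we have $B(r)\le B(q)$ and,
by \eqref{product}, $B(p)\le2B(q)A(r)^{2/3}$. In the linear part we use
$B(p)\le B(q)B(r)$. By \eqref{H}, the corresponding terms in the square bracket
are $\lesssim B(q)H(r)$. Young's inequality and $Z+\delta\le2$ now give
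\[
\frac d{dt}E^2\lesssim E\,\|\JB q^2A\wh\varphi\| .
\]
We conclude by \eqref{phi-high} and $E(0)\lesssim\epsilon$.\qed

\subsection{Proof of Proposition \ref{prop-Z}}
Let $0\le t\le T$. Integrate \eqref{fourier} over $s\in[0,t]$, take absolute
values inside the integrals, and multiply by $w(t,p)A(t,p)$. This gives
\[
w(t,p)A(t,p)|\wh\theta(t,p)|\le2A(0,p)|\wh{\rin}(p)|
+\mathbf T+\mathbf R+\mathbf L,
\]
where $\mathbf T,\mathbf R,\mathbf L$ are the transport, reaction and linear
parts. The first term has $L^2$ norm $\lesssim\epsilon$. We bound each of the
others by a function of $p$ alone.

\emph{Transport.} For $|q|<|r|$ and $s\le t$, \eqref{product} gives
$A(t,p)\le A(s,p)\le A(s,q)^{2/3}A(s,r)$. Since $|q\wedge r|\le|q||r|$,
\[
\mathbf T\le2\int_0^T\!\!\int|q|A(s,q)^{2/3}|\wh\varphi(s,q)|\;
B(s,r)|\wh\theta(s,r)|\,dq\,ds .
\]
By the inequalities of Minkowski and Young, and by \eqref{phi-low}, the right
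side has $L^2$ norm $\lesssim Z\int_0^T\JB s^{-4}E(s)\,ds$.

\emph{Reaction.} For $|r|\le|q|$ and $s\le t$, \eqref{product} gives
$A(t,p)\le A(t,q)A(s,r)^{2/3}$. We insert \eqref{phi-point} and \eqref{H}, use
$b\le1$, and apply Lemma \ref{echo}:
\[
\mathbf R\lesssim\int G(q)\,\frac{H(r)}{\JB r^3}
\bigg[w(t,p)\frac{|q\wedge r|}{|l|^3}
\int_0^t\frac{A(t,q)}{A(s,q)}\,b(s,q)^2\,ds\bigg]dq\lesssim(G*H)(p).
\]

\emph{Linear part.} Here $A(t,p)\le A(s,q)A(s,r)$. By \eqref{phi-point},
\eqref{H} and \eqref{b-prop},
\[
\mathbf L\lesssim\int G(q)H(r)\int_0^tb(s,q)^2\,ds\,dq\lesssim(G*H)(p).
\]

Since $\|G*H\|\le\|G\|\,\|H\|_{L^1}\lesssim Z(Z+\delta)$, the proposition
follows on taking the supremum over $t\in[0,T]$ and then the $L^2$ norm in
$p$.\qed

\appendix
\section{Stream function estimate for the Stokes system}\label{app}

We prove Lemma \ref{lem-stokes}. The shear commutes with multiplication by
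$\chi$ and translates $\xi$ and $\zeta$ by the same amount $lt$, so we may
assume $t=0$. Then $b=|l|/|q|$. With $a=|l|$, the $l$-th Fourier coefficient of
$\psi$ in $x$ solves
\[
(\partial_y^2-a^2)^2\psi_l=il\,\chi f_l,\qquad
\psi_l=\psi_l'=0\ \text{ at }y=0,1 .
\]
In particular $\psi_0=0$. From now on $a\ge1$.

\emph{Step 1: the Green's function.}
Let $g(y)=(1+a|y|)e^{-a|y|}$. Convolution with $g/(4a^3)$ on $\R$ is the
Fourier multiplier $(a^2+\xi^2)^{-2}$. A basis of solutions of the homogeneous
equation is
\[
h_1(y)=e^{-ay},\qquad h_2(y)=aye^{-ay},\qquad
h_3(y)=h_1(1-y),\qquad h_4(y)=h_2(1-y).
\]
Put $\Tr h=\big(h(0),\,h'(0)/a,\,h(1),\,-h'(1)/a\big)$, and let $\mathcal M_a$
be the matrix with columns $\Tr h_i$. A homogeneous solution with $\Tr h=0$
satisfies $\int_0^1(|h''|^2+2a^2|h'|^2+a^4|h|^2)\,dy=0$, so $\mathcal M_a$ is
invertible. As $a\to\infty$, it tends to the invertible block diagonal matrix
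with two blocks $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
Hence $\mathcal M_a^{-1}$ is bounded uniformly over the integers $a\ge1$.

For $0<y'<1$ one computes
\[
\Tr g(\cdot-y')=(h_1+h_2,\ h_2,\ h_3+h_4,\ h_4)(y').
\]
Subtracting the homogeneous solution with this trace, we find numbers
$c_{ij}(a)$, bounded uniformly in $a$, such that on $[0,1]$
\begin{equation}\label{green}
\psi_l=\frac{il}{4a^3}\bigg[g*(\chi f_l)
+\sum_{i,j=1}^4c_{ij}\,h_i\int_\R\chi h_jf_l\,dy'\bigg].
\end{equation}

\emph{Step 2: Fourier decay.}
Let $v$ be $\chi$ or $y\chi$, and let $\alpha\ge0$. By \eqref{chi} and $m$
integrations by parts, for some $M_1=M_1(\kappa)$,
\[
\Big|\int_\R v(y)e^{-(\alpha+i\xi)y}\,dy\Big|
\le M_1e^{-\kappa\alpha/2}\Big(\frac{M_1m^2}{|\xi|}\Big)^m .
\]
Take $m=\lfloor(|\xi|/(eM_1))^{1/2}\rfloor$, and $\alpha=0$ or $\alpha=a$.
Using the symmetry of $\chi$ for $h_3$ and $h_4$, we obtain for the Fourier
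transforms in $y$
\begin{equation}\label{decay}
|\wh\chi(\xi)|\lesssim e^{-c_1|\xi|^{1/2}},\qquad
|\wh{\chi h_i}(\xi)|\lesssim ae^{-\kappa a/2}e^{-c_1|\xi|^{1/2}}.
\end{equation}
By Parseval's identity it follows that
\begin{equation}\label{moment}
\Big|\int_\R\chi h_jf_l\,dy'\Big|\lesssim ae^{-\kappa a/2}
\int_\R e^{-c_1|\zeta|^{1/2}}|\wh f(l,\zeta)|\,d\zeta .
\end{equation}

\emph{Step 3: the estimates.}
Multiply \eqref{green} by $\chi$ and take the Fourier transform. By
\eqref{decay} and \eqref{moment},
$|\wh{\chi\psi}(l,\xi)|\lesssim\int K(\xi,\zeta)|\wh f(l,\zeta)|\,d\zeta$,
where
\[
K(\xi,\zeta)=\int_\R
\frac{a\,e^{-c_1|\xi-\sigma|^{1/2}-c_1|\sigma-\zeta|^{1/2}}}{(a+|\sigma|)^4}
\,d\sigma+e^{-\kappa a-c_1|\xi|^{1/2}-c_1|\zeta|^{1/2}} .
\]
We have $a+|\xi|\le\JB{\xi-\sigma}(a+|\sigma|)$, and the square root is
subadditive. So both terms are
$\lesssim a(a+|\xi|)^{-4}e^{-\frac{c_1}2|\xi-\zeta|^{1/2}}$, which is
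\eqref{kernel}.

Now assume $\chi f=f$. The first term of \eqref{green} has Fourier transform
$il\wh f(l,\xi)/(l^2+\xi^2)^2$, so it obeys \eqref{global} by Plancherel's
theorem. In the second term, $|h_i|+|h_i'|/a\lesssim1$ on $[0,1]$. By the
Cauchy--Schwarz inequality and $b(0,l,\zeta)\ge\JB\zeta^{-1}$, the right side
of \eqref{moment} is $\lesssim\|b^4\wh f(l,\cdot)\|_{L^2(\R)}$. Hence both
first derivatives of the second term are bounded in $L^2(0,1)$ by a constant
times this quantity. Summing the squares over $l$ proves \eqref{global}.\qed

\end{document}
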